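\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Classification of Traveling Waves of the Vlasov--Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suzuki, Takayama, and Zhang determined when the two-species Vlasov--Poisson system in one space dimension has solitary waves, shock waves, and wave trains, and when these waves are unique. We give a short, self-contained proof of their theorems. Two lemmas on a monotone piece of a wave yield all three existence criteria, without smoothing the data. One construction, based on the intermediate value theorem, replaces the case analysis for the nonuniqueness of solitary waves and produces a continuum of amplitudes.
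\end{abstract}

\begin{description}
\item[{\it Keywords:}] Vlasov--Poisson system, traveling waves, trapped ions, Sagdeev potential
\item[{\it 2020 Mathematics Subject Classification:}] 35Q83, 35C07, 76X05
\end{description}

\section{Introduction}

Electrostatic waves in a collisionless plasma of ions and electrons are governed by the Vlasov--Poisson system
\begin{equation}\label{VP0}
\begin{gathered}
\D_t f_\pm+\xi_1\D_x f_\pm\pm q_\pm\D_x\phi\,\D_{\xi_1}f_\pm=0,\\
\D_{xx}\phi=e_+\int_{\R^n}f_+\,d\xi-e_-\int_{\R^n}f_-\,d\xi.
\end{gathered}
\end{equation}
Here $x\in\R$, $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$, and $q_\pm,e_\pm>0$. The ions have distribution $f_+$, the electrons have distribution $f_-$, and $-\phi$ is the potential.

The basic tools come from physics. The principle that a steady distribution depends only on the integrals of motion is due to Jeans \cite{J}. Bohm and Gross \cite{BG} drew attention to trapped particles. Bernstein, Greene, and Kruskal \cite{BGK} wrote traveling waves in the energy variable and recovered the trapped distribution by Abel inversion. The study of the Poisson equation through a pseudopotential was developed by Sagdeev \cite{Sa} and Schamel \cite{Sc}.

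On the mathematical side, unstable and stable periodic waves are found in \cite{GS,GL}, and periodic waves of patch type in \cite{R}. Weak stationary solutions are treated in the energy variable in \cite[Section 6]{HH} and \cite[Section 5]{AMT}. The sheath problem is reduced to an ordinary differential equation in \cite{ST}. Suzuki, Takayama, and Zhang \cite{STZ} obtained existence criteria for solitary waves, shock waves, and wave trains of \eqref{VP0}, and decided uniqueness in each case. We know of no other proof of their classification. Statement numbers from \cite{STZ} refer to its arXiv version of June 2023.

We reprove all the theorems of \cite{STZ}, namely Theorems 2.3, 2.5, 3.3, 4.3, 4.5, and 4.6. We keep their reduction to the Sagdeev potential and their argument for uniqueness. The simplifications are as follows.
\begin{itemize}
\item Each of the three waves is a monotone piece, reflected at its finite ends. We analyze this piece once. Its kinetic part needs only the conservation of flux at each energy, Fubini's theorem, and Scheff\'e's argument \cite{Sch}. These replace the analysis of characteristics and the approximation estimates in \cite{STZ}.
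\item The nonuniqueness of solitary waves is proved in \cite[Lemmas 2.11--2.13]{STZ} by three different constructions. Two of them fix a new amplitude, add a flat layer of trapped ions, and then verify that the Sagdeev potential is positive. We also add a flat layer, but we define the amplitude as the first zero of an auxiliary function. Both positivity and the required behavior at the crest then follow from the identity \eqref{key}, in all cases at once. This is the main new step.
\item For wave trains with Boltzmann electrons, Abel inversion replaces \cite[Lemmas 4.9--4.12]{STZ} and removes the upper bound on the period.
\end{itemize}
Section \ref{S2} treats solitary waves and contains the common lemmas. Sections \ref{S3} and \ref{S4} apply them to shock waves and wave trains.

\medskip
\noindent{\bf Notation.}
For a wave of any speed $\alpha\in\R$, put $X=x-\alpha t$, $\Phi(X)=\phi(t,x)$, and
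\[
F_\pm(X,v,\xi')=e_\pm\sqrt{2q_\pm}\,f_\pm\bigl(t,x,\alpha+\sqrt{2q_\pm}\,v,\xi'\bigr).
\]
All prescribed distributions are rescaled in the same way, and from now on $\xi=(v,\xi')$. This invertible substitution preserves the potential and the charge densities, and turns \eqref{VP0} into
\begin{equation}\label{VP}
2v\,\D_XF_\pm\pm\Phi'\,\D_vF_\pm=0,\qquad \Phi''=\int_{\R^n}(F_+-F_-)\,d\xi.
\end{equation}
Thus there is no loss in taking $\alpha=0$, $e_\pm=1$, and $q_\pm=1/2$.

We say that $(F_\pm,\Phi)$ \emph{solves} \eqref{VP} if $0\le F_\pm\in C(\R;L^1(\R^n))$, $\Phi\in C^2(\R)$, the second equation holds pointwise, and
\begin{equation}\label{weak}
\iint F_\pm\,(2v\,\D_X\psi\pm\Phi'\,\D_v\psi)\,dX\,d\xi=0
\quad\text{for all }\psi\in C_0^1(\R\times\R^n).
\end{equation}
We write $L^1=L^1(\R^n)$ and identify functions that agree almost everywhere. For a fixed $p>2$, let $\cL^p$ be the set of $F\in L^1$ such that $v\mapsto\int|F(v,\xi')|\,d\xi'$ lies in $L^p_{loc}(\R)$. We put $(s)_+=\max\{s,0\}$ and denote by $\omega(\xi')$ the indicator function of $[0,1]^{n-1}$. If $n=1$, the variable $\xi'$ is absent and $\omega=1$.

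\section{Solitary Waves}\label{S2}

Throughout this section, nonnegative end states $F_\pm^\infty\in L^1$ are given.

\begin{defn}
A \emph{solitary wave} is a solution of \eqref{VP} such that $X\Phi'(X)<0$ for $X\ne0$, and
\[
\Phi(X)\to0,\qquad \|F_\pm(X)-F_\pm^\infty\|_{L^1}\to0\qquad\text{as }|X|\to\infty.
\]
\end{defn}

We describe distributions through the energy $E=v^2\mp\Phi$. A \emph{profile} on $\{E>m\}$ is a nonnegative Borel function $h(E,\sigma,\xi')$, where $\sigma\in\{-1,1\}$ is the direction of motion. For $u\ge m$, set
\[
h[u](\xi):=h(v^2+u,\sgn v,\xi').
\]
Every nonnegative measurable function of $\xi$ equals $h[m]$ for exactly one such profile. Since $dE=2|v|\,dv$,
\begin{equation}\label{abel}
\int h[u]\,d\xi=\int_u^\infty\frac{\bar h(E)}{\sqrt{E-u}}\,dE,
\qquad \bar h(E):=\frac12\sum_\sigma\int h(E,\sigma,\xi')\,d\xi'.
\end{equation}

A \emph{triple} $(\beta,h_\pm)$ consists of an amplitude $\beta>0$, a profile $h_+$ on $\{E>-\beta\}$, and a profile $h_-$ on $\{E>0\}$. Every wave in this paper will have the form
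\begin{equation}\label{rep}
F_\pm(X)=h_\pm[\mp\Phi(X)].
\end{equation}
The densities and the Sagdeev potential of a triple are
\begin{equation}\label{V}
\rho_\pm(\Phi):=\int h_\pm[\mp\Phi]\,d\xi,\qquad
V(\Phi):=\int_0^\Phi(\rho_+-\rho_-)\,d\varphi,\qquad 0\le\Phi\le\beta.
\end{equation}
We call the triple \emph{admissible} if
\begin{itemize}
\item[(A1)] $h_+$ is independent of $\sigma$ for $E<0$, and $h_-$ is independent of $\sigma$ for $E<\beta$;
\item[(A2)] $\rho_\pm$ are finite and continuous on $[0,\beta]$;
\item[(A3)] $V>0$ on $(0,\beta)$ and $V(\beta)=0$.
\end{itemize}
The type of the wave will depend on which of the following lengths are finite:
\[
T_0:=\int_0^{\beta/2}\frac{d\varphi}{\sqrt{2V(\varphi)}},\qquad
T_1:=\int_{\beta/2}^{\beta}\frac{d\varphi}{\sqrt{2V(\varphi)}}.
\]

For solitary waves, the free data are a \emph{pair} $(\beta,G)$. Here $\beta>0$, and $G\ge0$ is an integrable function on $D_\beta:=(0,\sqrt\beta)\times\R^{n-1}$, extended by zero. It describes the trapped ions. The triple of the pair is given by
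\begin{equation}\label{hG}
\begin{aligned}
h_\pm(E,\sigma,\xi')&=F_\pm^\infty(\sigma\sqrt E,\xi') &&\text{for }E>0,\\
h_+(E,\sigma,\xi')&=G(\sqrt{E+\beta},\xi') &&\text{for }-\beta<E<0.
\end{aligned}
\end{equation}
By \eqref{abel}, its densities are those used in \cite{STZ}:
\begin{equation}\label{rho}
\begin{aligned}
\rho_+(\Phi)&=\int\frac{|v|F_+^\infty}{\sqrt{v^2+\Phi}}\,d\xi
+2\int_{\sqrt{\beta-\Phi}<v<\sqrt\beta}\frac{vG}{\sqrt{v^2+\Phi-\beta}}\,d\xi,\\
\rho_-(\Phi)&=\int_{v^2>\Phi}\frac{|v|F_-^\infty}{\sqrt{v^2-\Phi}}\,d\xi.
\end{aligned}
\end{equation}
The next lemma, proved in subsection \ref{S2.3}, serves to check (A2).

\begin{lem}\label{dens}
Let $h$ be a profile on $\{E>m\}$, extended by zero to $E\le m$. Then $u\mapsto\int h[u]\,d\xi$ is finite and continuous
\begin{enumerate}[(a)]
\item on $(-\infty,m]$, if $h[m]\in L^1$;
\item on $[m,\infty)$, if $h[m]\in\cL^p$.
\end{enumerate}
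\end{lem}

The existence criterion takes the form of a parametrization of all solitary waves.

\begin{thm}\label{exist}
The map $(F_\pm,\Phi)\mapsto(\beta,G)=(\Phi(0),F_+(0)|_{D_\beta})$ is a bijection from the solitary waves onto the pairs that satisfy {\rm(A2)} and
\begin{subequations}\label{cond}
\begin{gather}
F_-^\infty(v,\xi')=F_-^\infty(-v,\xi')\quad\text{for }v^2<\beta,\label{cond1}\\
V>0\ \text{ on }(0,\beta),\qquad V(\beta)=0,\label{cond2}\\
T_0=\infty,\qquad T_1<\infty.\label{cond3}
\end{gather}
\end{subequations}
Condition {\rm(A2)} is automatic if $F_-^\infty,G\in\cL^p$. Each wave has the form \eqref{rep} with the profiles \eqref{hG}, and
\begin{equation}\label{neutral}
\int_{-\infty}^{\infty}\Bigl(\int(F_+-F_-)\,d\xi\Bigr)dX=0
\end{equation}
as an improper integral. If a wave exists, then $\int F_+^\infty\,d\xi=\int F_-^\infty\,d\xi$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.3]{STZ}. A wave gives a pair satisfying \eqref{cond}, and such a pair gives a wave under the hypothesis $F_-^\infty,G\in\cL^p$ made there. As in \cite[Lemma 2.7]{STZ}, the function $G$ obtained from a wave is only asserted to be integrable. Subsection \ref{S2.5} shows that $G\in\cL^p$ cannot be required in this direction.
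\end{rem}

To state the uniqueness criterion, let $\beta_*\in[0,\infty]$ be the supremum of all $\beta\ge0$ satisfying \eqref{cond1}. Then \eqref{cond1} means $\beta\le\beta_*$. Let $V^\infty$ be the Sagdeev potential for $G=0$. It does not depend on $\beta$, and Lemma \ref{dens} gives $V^\infty\in C^1([0,\infty))$ when $F_-^\infty\in\cL^p$. The next theorem contains \cite[Theorem 2.5]{STZ}.

\begin{thm}\label{unique}
Let $F_-^\infty\in\cL^p$, and let $(\beta,G)$ be the pair of a solitary wave. The following are equivalent:
\begin{enumerate}[(i)]
\item there is no other solitary wave;
\item $V^\infty\ge0$ on $(0,\beta_*)$;
\item $G=0$, and either $\beta=\beta_*$ or $V^\infty\ge0$ on $(\beta,\beta_*)$.
\end{enumerate}
If they fail, there is a continuum of solitary waves with trapped ions and with pairwise different amplitudes.
\end{thm}

Boltzmann electrons are a special case. If $h_-[0]$ is $e^{-\kappa v^2}$ times a function of $\xi'$ and has integral $\rho_0$, then
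\begin{equation}\label{boltz}
h_-[\Phi]=e^{-\kappa\Phi}h_-[0],\qquad \rho_-(\Phi)=\rho_0e^{-\kappa\Phi}.
\end{equation}
The same observation applies to shock waves and wave trains.

We prove Theorem \ref{exist} in subsections \ref{S2.1} and \ref{S2.2}, and Theorem \ref{unique} in subsection \ref{S2.4}. When treating one species, we drop the subscript $\pm$ and put $U=\mp\Phi$. We also put $[m,M]=[-\beta,0]$ for ions and $[m,M]=[0,\beta]$ for electrons. The transport operator is then $2v\D_X-U'\D_v$, and (A1) says that $h$ is independent of $\sigma$ for $m<E<M$.

\subsection{Necessary conditions}\label{S2.1}

\begin{lem}\label{nec}
Let $(F_\pm,\Phi)$ solve \eqref{VP}. Let $J$ be an open interval on which $\Phi'\ne0$, with $\Phi(J)=(0,\beta)$. Assume that $\Phi'=0$ at each finite end of $J$, and that $F_\pm(X)$ converge in $L^1$ at each infinite end. Extend $F_\pm$ and $\Phi$ by continuity to the closure $\bar J$ of $J$ in $[-\infty,\infty]$.

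Then \eqref{rep} holds on $\bar J$ for an admissible triple, and
\begin{equation}\label{quad}
|X-Y|=\biggl|\int_{\Phi(X)}^{\Phi(Y)}\frac{d\varphi}{\sqrt{2V(\varphi)}}\biggr|
\quad\text{for distinct }X,Y\in\bar J.
\end{equation}
Moreover, $\Phi'$ and $\Phi''$ tend to zero at each infinite end.
\end{lem}

\begin{proof}
Fix a species, and let $X_0,X_1$ be the ends of $J$ with $U(X_0)=m$ and $U(X_1)=M$. For $X\in\bar J$, define a profile $h_X$ on $\{E>U(X)\}$ by $F(X)=h_X[U(X)]$. It is locally integrable by \eqref{abel}. Put $h=h_{X_0}$.

For a compactly supported $C^1$ function $\eta(E,\sigma,\xi')$, consider the flux
\[
j(X):=\int 2v\,F(X)\,\eta[U(X)]\,d\xi
=\sum_\sigma\sigma\iint_{E>U(X)}h_X\,\eta\,dE\,d\xi'.
\]
The first expression shows that $j$ is continuous on $\bar J$. Suppose that $\eta[U(X)](\xi)$ is $C^1$ on $I\times\R^n$ for an open interval $I\subset J$. The transport operator annihilates this function. Hence \eqref{weak} with $\psi=\theta(X)\eta[U(X)]$ gives $\int\theta'j\,dX=0$ for all $\theta\in C_0^1(I)$, and $j$ is constant on $\bar I$. We use this in two ways.

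First, fix $Y\in\bar J\setminus\{X_0\}$. Let $I$ have ends $X_0$ and $Y$, and take $\eta$ supported in $\{E>U(Y)\}$. Since $U\le U(Y)$ on $I$, the function $\eta[U]$ vanishes near $v=0$ and is $C^1$. The equality $j(Y)=j(X_0)$ for all such $\eta$ gives $h_Y=h$ on $\{E>U(Y)\}$. This is \eqref{rep}.

Second, let $I=J$, and take $\eta$ independent of $\sigma$ and supported in $\{E<M\}$. Then $j(X_0)=j(X_1)=0$. This is (A1).

Now $\Phi:\bar J\to[0,\beta]$ is a homeomorphism and $\rho_\pm(\Phi(X))=\|F_\pm(X)\|_{L^1}$, so (A2) holds. The Poisson equation reads $\Phi''=V'(\Phi)$, and therefore $(\Phi')^2-2V(\Phi)$ is constant. Thus $\Phi'$ and $\Phi''$ have finite limits at both ends. At an infinite end these limits vanish, because $\Phi$ is bounded. So $\Phi'$ tends to zero at both ends, and $V(0)=0$ gives $(\Phi')^2=2V(\Phi)$. This yields (A3), and separation of variables yields \eqref{quad}.
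\end{proof}

\subsection{Solvability}\label{S2.2}

\begin{lem}\label{suf}
For an admissible triple, the maps $\varphi\mapsto h_\pm[\mp\varphi]$ are continuous from $[0,\beta]$ to $L^1$. Moreover, \eqref{VP} has a solution of the form \eqref{rep} such that, with $J=(-T_1,T_0)$,
\[
\Phi'<0\ \text{ on }J,\qquad \Phi(J)=(0,\beta),\qquad \Phi(0)=\beta/2,
\]
and $\Phi$ is even about each finite end of $J$.
\end{lem}

\begin{proof}
\emph{Continuity.} Fix a species, and let $u_k\to u$ in $[m,M]$. On a compact set $K\subset\{v\neq0\}$, the substitution $E=v^2+u$ turns $h[u_k]$ into a translate of the locally integrable function $h$. Hence $h[u_k]\to h[u]$ in $L^1(K)$. Since $(h[u]-h[u_k])_+\le h[u]\in L^1$, the integral of this positive part over $\R^n$ tends to zero. By (A2),
\[
\|h[u_k]-h[u]\|_{L^1}=2\int(h[u]-h[u_k])_+\,d\xi+\int(h[u_k]-h[u])\,d\xi\to0.
\]

\emph{The potential.} The map $\varphi\mapsto\int_\varphi^{\beta/2}(2V(s))^{-1/2}\,ds$ is a decreasing $C^2$ diffeomorphism from $(0,\beta)$ onto $J$. Its inverse $\Phi$ satisfies $\Phi'=-\sqrt{2V(\Phi)}$ and $\Phi''=V'(\Phi)$. At a finite end, $\Phi'$ tends to zero and $\Phi''$ has a limit. Even reflection, repeated if both ends are finite, therefore extends $\Phi$ to a $C^2$ solution of $\Phi''=V'(\Phi)$ on $\R$. Define $F_\pm$ by \eqref{rep}. Then $F_\pm\in C(\R;L^1)$, and the Poisson equation holds.

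\emph{The weak form.} Fix a species and a test function $\psi$. For fixed $(E,\xi')$, define on the open set $\{X:U(X)<E\}$
\[
w(X):=\sum_\sigma\sigma\,h(E,\sigma,\xi')\,\psi\bigl(X,\sigma\sqrt{E-U(X)},\xi'\bigr).
\]
Since $F$ is locally integrable, the substitution $E=v^2+U(X)$ and Fubini's theorem give
\[
\iint F\,(2v\D_X\psi-U'\D_v\psi)\,dX\,d\xi
=\iint\Bigl(\int_{\{U<E\}}w'(X)\,dX\Bigr)dE\,d\xi'.
\]
We may discard $E=M$. At a finite end of a component of $\{U<E\}$ we have $U=E<M$, so the two terms of $w$ cancel in the limit by (A1). Near an infinite end, $\psi$ vanishes. The inner integral is thus zero for almost every $(E,\xi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Given a solitary wave, apply Lemma \ref{nec} on $(-\infty,0)$ and on $(0,\infty)$. The two triples coincide, since each is determined by $h_+[-\beta]=F_+(0)$ and $h_-[0]=F_-^\infty$. By (A1) and $h_+[0]=F_+^\infty$, this triple is \eqref{hG}. Admissibility gives (A2), \eqref{cond1}, and \eqref{cond2}. Formula \eqref{quad} becomes
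\[
|X|=\int_{\Phi(X)}^\beta\frac{d\varphi}{\sqrt{2V(\varphi)}}.
\]
It gives \eqref{cond3}, and it shows that the pair determines $\Phi$ and hence $F_\pm$. The two neutrality statements follow from $\Phi'\to0$ and $\Phi''\to0$ at infinity.

Conversely, a pair satisfying (A2) and \eqref{cond} has an admissible triple. Translate the solution in Lemma \ref{suf} so that the finite end of $J$ is the origin. Then $F_\pm(X)\to h_\pm[0]=F_\pm^\infty$ in $L^1$ as $|X|\to\infty$. We obtain a solitary wave whose pair is $(\beta,G)$.

Finally, let $F_-^\infty,G\in\cL^p$. Then (A2) follows from Lemma \ref{dens}(a) applied to $h_+1_{\{E>0\}}$, and from Lemma \ref{dens}(b) applied to $h_+1_{\{E<0\}}$ and to $h_-$.
\end{proof}

\subsection{Properties of the densities}\label{S2.3}

\begin{proof}[Proof of Lemma \ref{dens}]
Part (a) follows from \eqref{abel} by dominated convergence, with majorant $\bar h(E)/\sqrt{E-m}$.

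For (b), let $u$ range over a bounded interval $[m,N]$, and split the integral \eqref{abel} at $E=N+1$. For $E>N+1$, a multiple of the same majorant applies. The remaining part is the convolution of $\bar h\,1_{(m,N+1)}$ with $|t|^{-1/2}1_{(m-N-1,0)}(t)$. The first factor is in $L^p(\R)$, because $dE=2|v|\,dv$ with $v$ bounded. The second is in $L^{p/(p-1)}(\R)$, because $p>2$. Such a convolution is bounded and continuous.
\end{proof}

\subsection{Uniqueness and nonuniqueness}\label{S2.4}

For a pair satisfying (A2), put $g(s):=\bar h_+(-s)$ for $0<s<\beta$. By \eqref{abel}, the trapped ions have density $\int_0^\Phi g(s)(\Phi-s)^{-1/2}\,ds$. Taking $\Phi=\beta$ shows that $g$ is integrable. Integration in $\Phi$ gives
\begin{equation}\label{split}
V(\Phi)=V^\infty(\Phi)+2\int_0^\Phi g(s)\sqrt{\Phi-s}\,ds.
\end{equation}

\begin{proof}[Proof of Theorem \ref{unique}]
Assume (ii). The pair of any solitary wave has $\beta\le\beta_*$, so $V^\infty(\beta)\ge0$. Since $V(\beta)=0$, formula \eqref{split} forces $g=0$, that is, $G=0$. Then $V=V^\infty$, and $\beta$ is the first positive zero of $V^\infty$. The pair is thus unique, which proves (i) and (iii). Also, (iii) implies (ii), because $G=0$ gives $V^\infty=V\ge0$ on $[0,\beta]$.

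It remains to construct a continuum of waves when $V^\infty(b)<0$ for some $b\in(0,\beta_*)$. For $0<a<\min\{\beta,b\}$, define continuous functions on $[0,b]$ by
\[
A(\Phi):=V^\infty(\Phi)+2\int_0^a g(s)\,(\Phi-s)_+^{1/2}\,ds,\qquad
B(\Phi):=\frac43(\Phi-a)_+^{3/2}.
\]
Fix $a$ so small that $A(b)<0$. For every sufficiently small $\ve>0$, the function
\[
W(\Phi):=A(\Phi)+\ve\,\Phi\,B(\Phi)
\]
is negative at $b$. On $(0,a]$ it equals $V$ and is positive. Hence it has a first positive zero $c\in(a,b)$.

We keep $h_-$, and replace the deeply trapped ions by a flat layer:
\[
\tilde h_+:=h_+\quad\text{for }E>-a,\qquad
\tilde h_+:=\ve c\,\omega(\xi')\quad\text{for }-c<E<-a.
\]
The triple $(c,\tilde h_+,h_-)$ comes from a pair $(c,\tilde G)$ with $\tilde G\ne0$. Its ion density equals $\rho_+$ on $[0,a]$. On $[a,c]$ it is the density of $h_+1_{\{E>-a\}}$ plus $2\ve c\sqrt{\Phi-a}$. Thus Lemma \ref{dens} gives (A2), by part (a) for the ions and part (b) for the electrons. Condition \eqref{cond1} holds because $c<\beta_*$.

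By \eqref{split}, the new Sagdeev potential is
\begin{equation}\label{key}
\tilde V(\Phi)=A(\Phi)+\ve c\,B(\Phi)=W(\Phi)+\ve\,(c-\Phi)B(\Phi).
\end{equation}
Consequently $\tilde V(c)=0$, and
\[
\tilde V(\Phi)>\ve\,(c-\Phi)B(\Phi)\ge0\qquad\text{for }0<\Phi<c.
\]
This is \eqref{cond2}. Since $B(c)>0$, it also shows that $\tilde V^{-1/2}$ is integrable near $c$. It is not integrable near $0$, because $\tilde V=V$ on $[0,a]$. So \eqref{cond3} holds, and Theorem \ref{exist} gives a solitary wave of amplitude $c$. Finally, $\ve=-A(c)/(cB(c))$, so different values of $\ve$ give different amplitudes.
\end{proof}

\subsection{An example on the integrability of $G$}\label{S2.5}

We exhibit end states with $F_-^\infty\in\cL^p$ that carry a solitary wave, although no pair with $G\in\cL^p$ satisfies \eqref{cond}. The example explains the formulation of Theorem \ref{exist} and is not used in any proof.

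Start from any solitary wave with $F_-^\infty\in\cL^p$, for instance the one with bounded, compactly supported end states in \cite[Subsection 2.5]{STZ}. Fix $0<\delta<1/2-1/p$. The profile $k_\tau=(\tau-E)^{-1/2}1_{\{E<\tau\}}\,\omega$ satisfies $\int k_\tau[u]\,d\xi=\pi$ for all $u<\tau$. Add $\int_0^1\delta\tau^{\delta-1}k_\tau\,d\tau$ to $h_+$, and add the bounded profile $\int_\beta^{\beta+1}k_\tau\,d\tau$ to $h_-$. Both densities increase by $\pi$, so $V$ is unchanged and the new end states carry a solitary wave.

This wave has $g(s)\ge s^\delta/\sqrt{2s}$ for small $s$. By \eqref{split}, the new $V^\infty$ is at most $V-c_0\Phi^{1+\delta}$ near $0$, for some $c_0>0$. By H\"older's inequality, a trapped distribution in $\cL^p$ contributes only $O(\Phi^{3/2-1/p})=o(\Phi^{1+\delta})$ to \eqref{split}. If it satisfied \eqref{cond2}, we would have $V\ge c_0\Phi^{1+\delta}/2$ near $0$. This contradicts $T_0=\infty$.

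\section{Shock Waves}\label{S3}

In this section, a number $\Phi^l>0$ and nonnegative end states $F_\pm^l,F_\pm^r\in L^1$ are given.

\begin{defn}
A \emph{shock wave} is a solution of \eqref{VP} with $\Phi'<0$ and $\Phi(0)=\Phi^l/2$, such that $(F_\pm(X),\Phi(X))$ converges in $L^1\times\R$ to $(F_\pm^l,\Phi^l)$ as $X\to-\infty$ and to $(F_\pm^r,0)$ as $X\to+\infty$.
\end{defn}

Here the data determine the triple. We set
\begin{equation}\label{hshock}
\beta=\Phi^l,\qquad h_+[-\beta]=F_+^l,\qquad h_-[0]=F_-^r,
\end{equation}
and define $\rho_\pm$, $V$, $T_0$, and $T_1$ as before. The following theorem contains \cite[Theorem 3.3]{STZ}, together with the necessity of the compatibility conditions assumed there.

\begin{thm}\label{shock}
A shock wave exists if and only if {\rm(A2)} holds and
\begin{subequations}\label{scond}
\begin{gather}
F_+^l\text{ and }F_-^r\text{ are even in }v\text{ for }v^2<\Phi^l,\label{scond1}\\
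F_+^r(\xi)=F_+^l(\hat v,\xi'),\quad F_-^l(\xi)=F_-^r(\hat v,\xi'),\quad
\hat v:=(\sgn v)\sqrt{v^2+\Phi^l},\label{scond2}\\
V>0\ \text{ on }(0,\Phi^l),\qquad V(\Phi^l)=0,\qquad T_0=T_1=\infty.\label{scond3}
\end{gather}
\end{subequations}
Condition {\rm(A2)} is automatic if $F_+^l,F_-^r\in\cL^p$. The wave is unique, has the form \eqref{rep}, and satisfies \eqref{neutral}. Its end states obey
\[
\int(F_+^l-F_-^l)\,d\xi=\int(F_+^r-F_-^r)\,d\xi=0.
\]
If $vF_\pm^l,vF_\pm^r\in L^1$, they also obey $\int v(F_\pm^r-F_\pm^l)\,d\xi=0$.
\end{thm}

In the original variables, the last identity is the Rankine--Hugoniot condition on $\alpha$. Note that \eqref{scond1} is (A1), while \eqref{scond2} says that $F_+^r=h_+[0]$ and $F_-^l=h_-[\beta]$. We prove the two directions of the theorem in turn.

\subsection{Necessary conditions and uniqueness}

Apply Lemma \ref{nec} to a shock wave, with $J=\R$. Evaluating \eqref{rep} at $\pm\infty$ gives \eqref{hshock} and \eqref{scond2}. Admissibility and \eqref{quad} give (A2), \eqref{scond1}, and \eqref{scond3}. Formula \eqref{quad} with $Y=0$ determines the decreasing function $\Phi$, so the wave is unique. The neutrality statements follow from $\Phi',\Phi''\to0$ at infinity. Lastly, the end states of each species are $h[m]$ and $h[M]$. If their first moments in $v$ are finite, then (A1) gives
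\[
\int 2v\,(h[m]-h[M])\,d\xi=\sum_\sigma\sigma\iint_{m<E<M}h\,dE\,d\xi'=0.
\]

\subsection{Solvability}

Under (A2) and \eqref{scond}, the triple \eqref{hshock} is admissible, and Lemma \ref{suf} gives a solution with $J=\R$. Its limits in $L^1$ are $h_\pm[\mp\beta]=F_\pm^l$ and $h_\pm[0]=F_\pm^r$, so it is a shock wave. If $F_+^l,F_-^r\in\cL^p$, then Lemma \ref{dens}(b) gives (A2). This proves Theorem \ref{shock}. \qed

\section{Wave Trains}\label{S4}

We turn to periodic waves, for which no distribution is prescribed.

\begin{defn}\label{traindef}
A \emph{wave train} of period $\gamma>0$ is a $\gamma$-periodic solution of \eqref{VP} such that $\Phi(0)=0$ and, for some $X_*\in(0,\gamma)$, we have $\Phi'>0$ on $(0,X_*)$ and $\Phi'<0$ on $(X_*,\gamma)$.
\end{defn}

For periodic functions, \eqref{weak} is equivalent to the weak form on $\R/\gamma\mathbb Z$. One direction follows by periodizing test functions, and the other by a partition of unity.

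A \emph{quadruplet} $(\beta,G,H_\pm)$ consists of a pair and two nonnegative functions $H_\pm\in L^1$. Its triple and its densities are given by \eqref{hG} and \eqref{rho}, with $H_\pm$ in place of $F_\pm^\infty$. Every admissible triple comes from exactly one quadruplet.

\begin{thm}\label{train}
The map $(F_\pm,\Phi)\mapsto(\beta,G,H_\pm)=(\Phi(X_*),F_+(X_*)|_{D_\beta},F_\pm(0))$ is a bijection from the wave trains of all periods onto the quadruplets that satisfy {\rm(A2)} and
\begin{subequations}\label{tcond}
\begin{gather}
H_-(v,\xi')=H_-(-v,\xi')\quad\text{for }v^2<\beta,\\
V>0\ \text{ on }(0,\beta),\qquad V(\beta)=0,\qquad T_0+T_1<\infty.
\end{gather}
\end{subequations}
Condition {\rm(A2)} is automatic if $H_-,G\in\cL^p$. Each wave has the form \eqref{rep}, carries zero total charge per period, and satisfies
\begin{equation}\label{period}
\gamma=2X_*=2\int_0^\beta\frac{d\varphi}{\sqrt{2V(\varphi)}},\qquad
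\Phi(X)=\Phi(-X)=\Phi(\gamma-X).
\end{equation}
\end{thm}

\begin{rem}
This is \cite[Theorem 4.3]{STZ}, with two clarifications. First, the period is printed there with $\sqrt V$, although the proof gives $\sqrt{2V}$. Second, \cite[Definition 4.1]{STZ} asks for a single local maximum per period, and the proof of \cite[Lemma 4.8]{STZ} uses this in the strict sense of Definition \ref{traindef}. Remark \ref{inflect} shows that the strict sense is needed to conclude that $V>0$.
\end{rem}

The next theorem covers \cite[Theorems 4.5 and 4.6]{STZ}. The corollary of Theorem \ref{train} after it extends \cite[Corollary 4.7]{STZ} to all periods.

\begin{thm}\label{many}
For each $\gamma>0$ and $\beta>0$, there is a wave train of period $\gamma$ and amplitude $\beta$ with $G=0$, and there is another with $G\ne0$. In particular, each period admits infinitely many wave trains of both kinds.
\end{thm}

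\begin{cor}\label{manyB}
Let $\rho_0,\kappa,\gamma>0$. For every sufficiently small $\beta>0$, there is a wave train of period $\gamma$ and amplitude $\beta$ whose electrons satisfy \eqref{boltz}.
\end{cor}

The first two subsections prove Theorem \ref{train}. The last two prove Theorem \ref{many} and Corollary \ref{manyB}.

\subsection{Necessary conditions}

For a wave train, $\Phi'$ vanishes at $0$, $X_*$, and $\gamma$. Apply Lemma \ref{nec} on $(0,X_*)$ and on $(X_*,\gamma)$. Both triples satisfy $h_+[-\beta]=F_+(X_*)$ and $h_\pm[0]=H_\pm$. By (A1), both equal the triple of the quadruplet, which is therefore admissible. Formula \eqref{quad} gives
\[
|X-X_*|=\int_{\Phi(X)}^\beta\frac{d\varphi}{\sqrt{2V(\varphi)}},\qquad 0\le X\le\gamma.
\]
Hence \eqref{tcond} and \eqref{period} hold, and the quadruplet determines the wave. The total charge per period is $\int_0^\gamma\Phi''\,dX=0$.

\subsection{Solvability}

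Under (A2) and \eqref{tcond}, the triple is admissible and the interval $J$ in Lemma \ref{suf} is bounded. The solution is even about both ends of $J$, so it has period $2(T_0+T_1)$. Moving the end $T_0$ to the origin gives a wave train with the prescribed quadruplet. The assertion about (A2) was checked in the proof of Theorem \ref{exist}. \qed

\subsection{Nonuniqueness}

\begin{proof}[Proof of Theorem \ref{many}]
We let the electrons mirror the ions, as in the proof of \cite[Theorem 4.5]{STZ}. A parameter $\mu\in\{0,1/4\}$ handles both kinds of waves together. For $\lambda>0$, put
\begin{equation}\label{mirror}
h_+=\lambda\,k(E)\,\omega(\xi'),\qquad h_-=\lambda\,k(E-\beta)\,\omega(\xi'),
\end{equation}
where $k=1_{(0,\beta)}+\mu1_{(-\beta,0)}$. Then (A1) holds, and $G=0$ exactly when $\mu=0$. By \eqref{abel},
\[
\rho_+(\Phi)=\lambda r(\Phi),\quad \rho_-(\Phi)=\lambda r(\beta-\Phi),\quad
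r(\Phi):=2\sqrt{\beta+\Phi}-2(1-\mu)\sqrt\Phi,
\]
so (A2) holds. On $(0,\beta]$ we have $\sqrt\Phi\,r'(\Phi)\le 2^{-1/2}-3/4<0$. Hence $V'$ is strictly decreasing, and it is odd about $\beta/2$. So $V$ is strictly concave with $V(0)=V(\beta)=0$, and it is at least a positive multiple of $\min\{\Phi,\beta-\Phi\}$. This gives \eqref{tcond}. By \eqref{period}, the period is proportional to $\lambda^{-1/2}$, and one choice of $\lambda$ makes it equal to $\gamma$.
\end{proof}

\begin{rem}\label{inflect}
In \eqref{mirror}, take instead $\beta=2$, $\lambda=1$, and $k=1_{(0,2)}+\mu1_{(-2,-1)}$. Then $V$ is even about $1$, and $V'(1-t)=Q(t)-2\mu\sqrt t$ for $0\le t\le1$, where
\[
Q(t)=\int_0^2\bigl\{(E+1-t)^{-1/2}-(E+1+t)^{-1/2}\bigr\}\,dE.
\]
Since $Q$ is convex and strictly increasing with $Q(0)=0$, the ratio $Q(t)/\sqrt t$ increases strictly from zero. Choose $\mu>0$ so that $V(1)=0$. Then $V>0$ on $(0,1)\cup(1,2)$, $V'(0)>0$, and $V(1\pm t)\sim\frac43\mu t^{3/2}$ as $t\downarrow0$. Thus $V^{-1/2}$ is integrable on $(0,2)$. The construction in Lemma \ref{suf} still gives a periodic $C^2$ potential with one local maximum per period, but it has horizontal inflections at height $1$.
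\end{rem}

\subsection{Nonuniqueness under the Boltzmann relation}

\begin{proof}[Proof of Corollary \ref{manyB}]
Following \cite{BGK}, we prescribe the potential and solve for the ions. Take $h_-$ as in \eqref{boltz}. Put $\nu=2\pi/\gamma$ and $N(\Phi)=\rho_0e^{-\kappa\Phi}+\nu^2(\beta/2-\Phi)$, and define
\[
g(s):=\frac1\pi\biggl(\frac{N(-\beta)}{\sqrt{s+\beta}}+\int_{-\beta}^s\frac{N'(t)}{\sqrt{s-t}}\,dt\biggr),\qquad |s|<\beta.
\]
For $\beta\le1$ we have $N(-\beta)\ge\rho_0$ and $|N'|\le C:=\rho_0\kappa e^\kappa+\nu^2$ on $[-\beta,\beta]$. Hence $\pi\sqrt{s+\beta}\,g(s)\ge\rho_0-4C\beta$, and $g>0$ when $\beta$ is small.

Let $h_+=g(-E)\,\omega(\xi')$ for $|E|<\beta$, and $h_+=0$ for $E\ge\beta$. Since $\int_t^\Phi\{(s-t)(\Phi-s)\}^{-1/2}\,ds=\pi$, formula \eqref{abel} and Fubini's theorem give
\[
\rho_+(\Phi)=\int_{-\beta}^\Phi\frac{g(s)}{\sqrt{\Phi-s}}\,ds
=N(-\beta)+\int_{-\beta}^\Phi N'(t)\,dt=N(\Phi).
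\]
Therefore $V(\Phi)=\nu^2\Phi(\beta-\Phi)/2$. The triple is admissible, and Theorem \ref{train} gives a wave train of period $2\pi/\nu=\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMT} N. J. Alves, P. Markowich, and A. E. Tzavaras, Local analytic well-posedness for one-dimensional Vlasov--Dirac--Benney-type equations, arXiv:2412.04581.

\bibitem{BGK} I. B. Bernstein, J. M. Greene, and M. D. Kruskal, Exact nonlinear plasma oscillations, Phys. Rev. 108 (1957), 546--550.

\bibitem{BG} D. Bohm and E. P. Gross, Theory of plasma oscillations. A. Origin of medium-like behavior, Phys. Rev. 75 (1949), 1851--1864.

\bibitem{GL} Y. Guo and Z. Lin, The existence of stable BGK waves, Comm. Math. Phys. 352 (2017), 1121--1152.

\bibitem{GS} Y. Guo and W. A. Strauss, Instability of periodic BGK equilibria, Comm. Pure Appl. Math. 48 (1995), 861--894.

\bibitem{HH} D. Han-Kwan and M. Hauray, Stability issues in the quasineutral limit of the one-dimensional Vlasov--Poisson equation, Comm. Math. Phys. 334 (2015), 1101--1152; arXiv:1311.6397.

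\bibitem{J} J. H. Jeans, On the theory of star-streaming and the structure of the universe, Mon. Not. R. Astron. Soc. 76 (1915), 70--84.

\bibitem{R} E. Roulley, Ions-electrons-states for the two-component Vlasov--Poisson equation, arXiv:2602.09293.

\bibitem{Sa} R. Z. Sagdeev, Cooperative phenomena and shock waves in collisionless plasmas, Rev. Plasma Phys. 4 (1966), 23--91.

\bibitem{Sc} H. Schamel, Stationary solitary, snoidal and sinusoidal ion acoustic waves, Plasma Phys. 14 (1972), 905--924.

\bibitem{Sch} H. Scheff\'e, A useful convergence theorem for probability distributions, Ann. Math. Statist. 18 (1947), 434--438.

\bibitem{ST} M. Suzuki and M. Takayama, The kinetic and hydrodynamic Bohm criterions for plasma sheath formation, arXiv:2106.15990.

\bibitem{STZ} M. Suzuki, M. Takayama, and K. Z. Zhang, Traveling waves of the Vlasov--Poisson system, J. Differential Equations 428 (2025), 230--290; arXiv:2306.13459.

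\end{thebibliography}

\end{document}
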